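\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\roman*)}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\IKP}{\mathsf{IKP}}
\newcommand{\CZF}{\mathsf{CZF}}
\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\Pow}{\mathsf{Pow}}
\newcommand{\Hyp}{\mathsf{H}}
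\newcommand{\Mem}{\mathsf{Mem}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\IQC}{\mathbf{IQC}}
\newcommand{\QL}{\mathbf{QL}}
\newcommand{\QLe}{\mathbf{QL}^{=}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\godel}[1]{\ulcorner #1 \urcorner}
\newcommand{\cat}{{}^\frown}
\renewcommand{\phi}{\varphi}

\title{Logics with Equality of Constructive Set Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove in intuitionistic Kripke-Platek set theory $\IKP$ that, under a hypothesis which holds in a presheaf model, membership is implicitly definable from equality alone. It follows, without that hypothesis, that $\IKP$, $\CZF$ and $\IZF$ can be recovered from their first-order logics with equality, and that these logics are $\Pi^0_2$-complete.
\end{abstract}

\section{Introduction}

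How much of a mathematical theory can be seen in its logic? The logic of a theory $T$ consists of the formulas all of whose substitution instances are theorems of $T$. If $T$ is meant to be constructive, one hopes that its axioms leave no trace there. This is so for Heyting Arithmetic, by the theorem of De Jongh \cite{DeJongh1970}. It is not so for intuitionistic set theory with the Axiom of Choice, which proves the Law of Excluded Middle by the theorem of Diaconescu \cite{Diaconescu1975}.

For first-order logic without equality, the standard constructive set theories behave as hoped. Iemhoff and Passmann \cite{IP2021} showed that the first-order logic $\QL(\IKP)$ of intuitionistic Kripke-Platek set theory is intuitionistic first-order logic $\IQC$. Passmann \cite{Passmann2024} extended this to constructive Zermelo-Fraenkel set theory $\CZF$, even with the power set axiom $\Pow$. Full separation does leave a trace: H.~Friedman and \v{S}\v{c}edrov \cite{FS1986} proved that $\QL(\IZF)$ is stronger than $\IQC$.

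All these theories, however, are formulated in logic \emph{with} equality. Iemhoff and Passmann observed that the first-order logic with equality $\QLe(T)$ of a set theory $T$ exceeds $\IQC^=$, because $T$ proves that there are more than two objects. They asked what this logic is, first for $\IKP$ \cite[Section 4.6]{IP2021} and later for set theories in general \cite[Question 22]{IP2023}. One might expect that a few further laws about equality would axiomatise it. In this article we show that, on the contrary, the whole set theory is visible in its logic. Our results are the following.
\begin{enumerate}
    \item There is a sentence $\Mem$, containing only equality and one binary relation symbol, such that $\IKP$ proves of every definable relation: if it satisfies $\Mem$, then it is the membership relation (Theorem~\ref{thm:main}). The statement that membership does satisfy $\Mem$ is equivalent to a hypothesis $\Hyp$, which holds in a presheaf model (Theorem~\ref{thm:H}).
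    \item Every set-theoretic sentence $\theta$ can be translated into a sentence $\theta^\sharp$ of pure logic such that, for all $T \supseteq \IKP$, we have $\theta^\sharp \in \QLe(T)$ if and only if $T + \Hyp \vdash \theta$ (Theorem~\ref{thm:translation}).
    \item Each of $\IKP$, $\CZF$, $\IZF$ and many of their variants can be reconstructed from its logic with equality. For these theories, $\QLe(T) \subseteq \QLe(T')$ if and only if $T \subseteq T'$ (Theorem~\ref{thm:reconstruction}).
    \item The logics $\QLe(\IKP)$ and $\QLe(\CZF)$ are $\Pi^0_2$-complete, so they have no recursive axiomatisation. If $\ZF$ is consistent, the same holds for every recursively enumerable theory between $\IKP$ and $\IZF$ (Corollary~\ref{cor:complete}).
\end{enumerate}

The first result has no classical counterpart, since a classical universe has many permutations and each of them produces another membership relation. The closest classical theorems give an isomorphism, and they assume a link between the two relations. V\"a\"an\"anen \cite{Vaananen2019} assumes that both satisfy the schemes of $\ZFC$ in the joint language, and Hamkins and Kikuchi \cite[Theorem 5]{HK2016} assume that they have the same inclusion relation. In our theorem the second relation satisfies a single sentence and shares nothing with membership but equality. The reason why this can suffice is that an intuitionistic equation has a rich truth value. A set $x$ can be deformed by making one of its elements, or an element of an element, depend on a truth value, and the equations between such deformations reveal the membership tree of $x$. As a byproduct, it is consistent with $\IZF$ that the identity is the only definable permutation of the universe (Corollary~\ref{cor:rigid}).

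Section~\ref{sec:prelim} contains the preliminaries and the statement of $\Hyp$. In Section~\ref{sec:model} we study the presheaf model. Section~\ref{sec:membership} is the core of the article and proves the definability theorem. We apply it to logics of set theories in Section~\ref{sec:logics}, and end with some questions.

\section{Set Theories and Their Truth Values}
\label{sec:prelim}

\subsection{Intuitionistic Kripke-Platek Set Theory and Its Extensions}

All theories are based on intuitionistic first-order logic with equality and are identified with their sets of consequences. The theory $\IKP$ of Lubarsky \cite{Lubarsky2002} has the axioms of extensionality, empty set, pairing, union and infinity, the scheme of set induction for all formulas, and the schemes of separation and collection for $\Delta_0$-formulas.

\begin{fact}[{see \cite{Lubarsky2002} and \cite[Section 2]{MR2024}}]
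    $\IKP$ proves strong collection and replacement for $\Sigma$-formulas, and it admits the definition of $\Sigma$-operations by recursion on $\in$. In particular, it proves the existence of $\omega$, of products, of transitive closures, and of the set of finite sequences from a given set.
\end{fact}

We allow $\Sigma$-operations to occur in $\Delta_0$-formulas $\phi$. Separation remains available for these, because $\{0 \mid \phi\}$ is a $\Sigma$-operation of the free variables of $\phi$. This follows by induction on $\phi$, using $\Sigma$-replacement for the bounded quantifiers.

We will consider four further principles: the unrestricted scheme of \emph{separation}, the \emph{power set} axiom $\Pow$, the scheme of \emph{strong collection}
$$
    \forall x \in a \, \exists y \, \phi \to \exists b \, (\forall x \in a \, \exists y \in b \, \phi \wedge \forall y \in b \, \exists x \in a \, \phi),
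$$
and \emph{fullness}. The last says that for all $a$ and $b$ there is a set $c$ of total relations from $a$ to $b$ such that every total relation from $a$ to $b$ includes an element of $c$. The theory $\CZF$ is $\IKP$ with strong collection and fullness, and $\IZF$ is $\IKP$ with strong collection, separation and $\Pow$ (see \cite{AR2010}). Markov's principle $\MP$ says that a function $\omega \to 2$ which is not constantly $0$ takes the value $1$.

\subsection{Test Classes}

By a \emph{truth value} we mean an equation $u = v$. The letters $p,q,r,s,t$ range over truth values, so $\forall p \, \phi(p)$ abbreviates $\forall u \forall v \, \phi(u = v)$. It is essential that \emph{quantification over truth values does not mention membership}. In $\IKP$, every $\Delta_0$-formula $\phi$ is equivalent to the truth value $\{0 \mid \phi\} = \{0\}$. In particular, truth values are closed under the connectives. We write $x|p$ for the set $\{c \in x \mid p\}$.

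A \emph{class of truth values} is a formula $G(p)$, possibly with parameters, that respects equivalence of truth values.

\begin{definition}
    A class $G$ of truth values is a \emph{test class} if it contains $\top$, is closed under $\wedge$ and $\vee$, and satisfies the following two conditions.
    \begin{itemize}
        \item[(U)] For all $r$: if $q \vee (q \to r)$ holds for all $q \in G$, then $r$.
        \item[(D)] For all $p \in G$ and all $r,s$: if for every $t$ there are $t_1$ and $t_2$ such that
        $$
            t \to p \vee t_1, \qquad (t \to s) \to p \vee t_2, \qquad t_1 \wedge t_2 \to r,
        $$
        then $p \vee (s \to r)$.
    \end{itemize}
\end{definition}

This definition mentions only $G$ and equality. Applying (U) to $p \vee r$, we obtain a form that we will also call (U):
$$
    \forall q \in G \, \big(p \vee q \vee (q \to r)\big) \to p \vee r.
$$
With $r = \bot$, condition (U) refutes the decidability of equality. Truth values $r$ such that $\forall q \, (q \vee (q \to r))$ are familiar from Johnstone's description \cite{Johnstone1979} of the automorphisms of a subobject classifier. The next definition is a relative version of the notion of a flabby set (see \cite{Blechschmidt2018}).

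\begin{definition}
    Let $G$ be a test class. We call $c$ a \emph{partial element} of $x$, and write $c \in_G x$, if $p \to c \in x$ for some $p \in G$. A set $x$ is \emph{flabby} if, whenever $p \in G$ and $p \to c \in x$, there is $y \in x$ such that $p \to c = y$. A set is \emph{constant} if it belongs to a transitive set all of whose elements are flabby.
\end{definition}

Constant sets are flabby, and their elements are constant. For a set $g$, let $G_g$ be the class of those $p$ for which there is $w \in g$ such that $p \leftrightarrow \exists z \, (z \in w)$.

\begin{definition}
    The sentence $\Hyp$ states that there is a set $g$ such that $G = G_g$ is a test class with the following two properties.
    \begin{itemize}
        \item[(C)] For all $p \in G$ and all $x,y$: if $p \vee (c \in x \to c \in y)$ holds for all $c \in_G x$, then $p \vee x \subseteq y$.
        \item[(R)] On every set $A$ there is a function $\rho$, whose values are constant sets, such that $x \in y$ implies $\rho(x) \in \rho(y)$ for all $x,y \in A$.
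    \end{itemize}
\end{definition}

\section{IKP and Its Presheaf Semantics}
\label{sec:model}

In this section we build a model of $\Hyp$, working in $\IKP$. Presheaf models for $\IZF$ go back to Scott and to Fourman \cite{Fourman1980}, and Gambino \cite{Gambino2005} adapted them to constructive set theory. We include the verification of the axioms because we need it over $\IKP$.

\subsection{Definitions and Basic Properties}

A \emph{stage} is a positive natural number $n = \{0,\dots,n-1\}$, and an \emph{arrow} $f: n \to m$ is any function between stages, given with its codomain. The arrows form a set with decidable equality. We write $hf$ for the composite of $f$ and $h$, and $!$ for the unique arrow from a stage to $1$.

\begin{definition}
    A \emph{name at stage $n$} is a function $x$, defined on the arrows with domain $n$, such that for every $f: n \to m$:
    \begin{enumerate}
        \item $x(f)$ is a set of names at stage $m$, and
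        \item if $y \in x(f)$ and $h: m \to l$, then $y \cdot h \in x(hf)$.
    \end{enumerate}
    Here the \emph{restriction} $y \cdot h$ is given by $(y \cdot h)(k) = y(kh)$.
\end{definition}

The class of names is $\Sigma$-definable: $x$ is a name if and only if it belongs to a set of functions which all satisfy (i) and (ii) when ``name'' is read as ``member of this set''. The elements of $x(f)$ lie in the transitive closure of $x$, so we have induction and recursion on names.

\begin{definition}
    For formulas whose parameters are names at stage $n$, we define:
    \begin{enumerate}
        \item $n \Vdash x = y$ if and only if $x = y$, and $n \Vdash x \in y$ if and only if $x \in y(\id)$;
        \item $\bot$, $\wedge$, $\vee$ and $\exists$ are evaluated at stage $n$;
        \item $n \Vdash \phi \to \psi$ if and only if $m \Vdash \phi \cdot f$ implies $m \Vdash \psi \cdot f$ for all $f: n \to m$;
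        \item $n \Vdash \forall x \, \phi(x)$ if and only if $m \Vdash (\phi \cdot f)(x)$ for all $f: n \to m$ and all names $x$ at stage $m$.
    \end{enumerate}
    Here $\phi \cdot f$ is obtained by restricting the parameters of $\phi$ along $f$.
\end{definition}

As for Kripke models, forcing persists along arrows and is sound for intuitionistic logic with equality. If $\phi$ is a $\Delta_0$-formula, then $n \Vdash \phi$ is equivalent to a $\Delta_0$-formula. For a sentence $\theta$ we write $\Vdash \theta$ for the sentence $1 \Vdash \theta$. There is an arrow between any two stages, so the choice of stage is immaterial.

We need some particular names. If $X$ is a set of pairs $(f,y)$, where $f: n \to m$ and $y$ is a name at stage $m$, then the name \emph{generated} by $X$ is
$$
    k \mapsto \{ y \cdot h \mid (f,y) \in X \text{ and } hf = k \}.
$$
The name $f \mapsto \{x \cdot f, y \cdot f\}$ is forced to be the pair of $x$ and $y$. By iteration we get a name $\op(x,y)$ for the ordered pair, and this operation commutes with restriction. Finally, we define the \emph{canonical name} $\check x$ of a set $x$, at each stage, and the \emph{collapse} $\overline a$ of a name $a$ by recursion:
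$$
    \check x(f) = \{ \check y \mid y \in x \}, \qquad \overline a = \{ \overline b \mid b \in a(!) \}.
$$
It follows directly, or by set induction, that
\begin{equation}
    \label{eq:collapse}
    \check x \cdot f = \check x, \qquad \overline{a \cdot f} = \overline a, \qquad \overline{\check x} = x, \qquad b \in a(f) \to \overline b \in \overline a.
\end{equation}
In particular, $x \mapsto \check x$ is injective, and a $\Delta_0$-formula is forced of canonical names if and only if it is true.

\begin{proposition}
    \label{prop:IKP}
    If $\theta$ is an axiom of $\IKP$, then $\IKP$ proves $\Vdash \theta$.
\end{proposition}
\begin{proof}
    If $x$ and $y$ are forced to have the same elements, then $x(f) = y(f)$ for all $f$. This gives extensionality. Empty set and infinity are witnessed by $\check 0$ and $\check\omega$, pairing was treated above, and the union of $x$ is $f \mapsto \bigcup \{ y(\id) \mid y \in x(f) \}$. Set induction follows by induction on names, simultaneously for all restrictions of the parameters.

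    For separation from $a$ by a $\Delta_0$-formula $\phi$, use the name that sends $f: n \to m$ to $\{ y \in a(f) \mid m \Vdash (\phi \cdot f)(y) \}$. For collection, suppose that $n \Vdash \forall x \in a \, \exists y \, \phi(x,y)$. For every $f: n \to m$ and $x \in a(f)$, there is a pair $(f,y)$ such that $y$ is a name and $m \Vdash (\phi \cdot f)(x,y)$. Strong $\Sigma$-collection gives a set of such pairs. By persistence, the name that it generates witnesses strong collection for $\phi$.
\end{proof}

\subsection{A Test Class in the Model}

A \emph{sieve} on $n$ is a set $S$ of arrows with domain $n$ such that $f \in S$ implies $hf \in S$. A truth value $u = v$ at stage $n$ determines the sieve $\{f \mid u \cdot f = v \cdot f\}$. Every sieve $S$ arises in this way, from the equation $1_S = \check 1$, where $1_S(f) = \{ \check 0 \mid f \in S \}$. We therefore identify truth values with sieves.

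\begin{construction}
    A \emph{test sieve} is a sieve that contains $!$ and for which membership is decidable. Test sieves are closed under restriction, binary unions and binary intersections. An arrow $k$ factors through an arrow $f$ if and only if $f(i) = f(j)$ implies $k(i) = k(j)$. Hence the sieve generated by a single arrow is a test sieve. It also follows that a test sieve on $n$ is determined by a finite list of equivalence relations on $n$, so that the test sieves form a set. Let $g$ be the name given, at each stage $n$, by
    $$
        g(f) = \{ 1_S \mid S \text{ is a test sieve on } m \} \qquad (f: n \to m).
    $$
\end{construction}

For the rest of this section, $G$ is $G_g$. Thus $n \Vdash p \in G$ if and only if $p$ is a test sieve.

\begin{lemma}
    \label{lem:model-test}
    It is forced that $G$ is a test class which satisfies \textup{(C)}.
\end{lemma}
\begin{proof}
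    The closure conditions are clear. We check the other three at an arbitrary stage $n$.

    (U) Suppose that $n$ forces the premise. Let $\iota: n \to n+1$ be the inclusion, let $\pi: n+1 \to n$ satisfy $\pi\iota = \id$, and let $q$ be the sieve generated by $\pi$. As $\id \notin q$, the stage $n+1$ forces $q \to r \cdot \iota$. Since $\pi \in q$, we get $\id = \pi\iota \in r$.

    (D) Suppose that $n$ forces the premise. As $p$ is decidable, we may assume that $\id \notin p$. Given $h: n \to m$ in $s$, we have to show that $h \in r$. Let $e(i)$ be the least $j$ with $h(j) = h(i)$. Then $he = h$, and every $k$ with $ke = k$ factors through $h$ and so lies in $s$. Let $\iota: n \to n+n$ be the first inclusion. Let $\pi_1,\pi_2: n+n \to n$ be the identity on the first summand, and let them be $\id$ and $e$, respectively, on the second. Apply the premise, restricted along $\iota$, to the sieve $t$ generated by $\pi_1$. This gives sieves $t_1$ and $t_2$ on $n+n$.

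    We have $\pi_1 \in t$ and $\pi_1\iota = \id \notin p$, so $\pi_1 \in t_1$. If $k\pi_2 \in t$, then $k\pi_2$ agrees on the two summands, so $ke = k$ and $k\pi_2\iota = k \in s$. Hence $\pi_2$ lies in the sieve of $t \to s \cdot \iota$. Since $\pi_2\iota \notin p$, it follows that $\pi_2 \in t_2$. Now $h\pi_1 = h\pi_2$ lies in both $t_1$ and $t_2$, and therefore $h = h\pi_1\iota \in r$.

    (C) Suppose that $n$ forces the premise, and again assume that $\id \notin p$. Given $h: n \to m$ and $c \in x(h)$, we have to show that $c \in y(h)$. Let $\iota$ and $\kappa$ be the inclusions of $n$ and $m$ into $n+m$, and define $\pi: n+m \to m$ by $\pi\iota = h$ and $\pi\kappa = \id$. The formula $c \cdot \kappa \in x \cdot \iota$ is forced after restriction along $\pi$. As $\pi$ generates a test sieve, $n+m \Vdash c \cdot \kappa \in_G x \cdot \iota$. Moreover $\iota \notin p$, because $\iota$ has a left inverse. So the premise gives
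    $$
        n+m \Vdash c \cdot \kappa \in x \cdot \iota \to c \cdot \kappa \in y \cdot \iota.
    $$
    Restricting along $\pi$, we obtain $c \in y(h)$.
\end{proof}

\begin{lemma}
    \label{lem:model-constant}
    A name is forced to be constant if and only if it is a canonical name.
\end{lemma}
\begin{proof}
    Let $p$ be a test sieve and suppose that $n \Vdash p \to c \in \check x$. For $f \in p$ we have $c \cdot f = \check y$ for some $y \in x$, and $y = \overline c$ by (\ref{eq:collapse}). Since $! \in p$, the set $y = \overline c$ belongs to $x$, and $n \Vdash p \to c = \check y$. So every canonical name is forced to be flabby. The canonical name of the transitive closure of $\{x\}$ then shows that $\check x$ is forced to be constant.

    For the converse, we use induction on a name $a$ that is forced to be constant. Let $x = \overline a$ and $f: n \to m$. By the induction hypothesis, the elements of $a(f)$ are canonical names, so $a(f) \subseteq \check x(f)$ by (\ref{eq:collapse}). If $y \in x$, then $\check y \in a(!)$, again by the induction hypothesis. Thus $m \Vdash p \to \check y \in a \cdot f$, where $p$ is the sieve generated by $!$. Flabbiness gives $b \in a(f)$ with $b \cdot {!} = \check y$. As $b$ is a canonical name, $b = \check y$. Hence $a = \check x$.
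\end{proof}

\begin{theorem}
    \label{thm:H}
    $\IKP$ proves $\Vdash \Hyp$.
\end{theorem}
\begin{proof}
    By Lemma~\ref{lem:model-test}, only (R) remains. For a name $A$, let
    $$
        \rho(f) = \{ \op(b, \check y) \mid b \in A(f) \text{ and } y = \overline b \}.
    $$
    By (\ref{eq:collapse}), this is a name, and it is forced to be a function on $A$ that preserves membership. Its values are forced to be constant by Lemma~\ref{lem:model-constant}.
\end{proof}

\subsection{Invariant Theories}

\begin{definition}
    A theory $T \supseteq \IKP$ is \emph{invariant} if it has the same consequences as $\IKP + \{ {\Vdash \theta} \mid \theta \in T \}$.
\end{definition}

By soundness, it is enough to let $\theta$ range over a set of axioms for $T$. A union of invariant theories is invariant.

\begin{proposition}
    \label{prop:invariant}
    The theories $\IKP$, $\CZF$ and $\IZF$ are invariant. So are their extensions by any selection from strong collection, separation, $\Pow$, $\MP$ and arithmetical sentences.
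\end{proposition}
\begin{proof}
    Arithmetical sentences are $\Delta_0$ in $\omega$, so they are forced if and only if they are true. The same holds for $\MP$. Indeed, a name that is forced to be a function $\check\omega \to \check 2$ has all its values decided at the current stage, and is therefore the canonical name of a function $\omega \to 2$.

    Next we show that the remaining principles are forced if they hold, where fullness is taken together with strong collection. For separation and strong collection, repeat the proof of Proposition~\ref{prop:IKP}. For a name $a$ at stage $n$ and $f: n \to m$, let $a_f$ be the set of pairs $(h,x)$ such that $h$ has domain $m$ and $x \in a(hf)$. The names $b$ with $m \Vdash b \subseteq a \cdot f$ correspond to the subsets of $a_f$ that are closed under restriction. Using the power set of $\bigcup_f a_f$, we can form the set of all such pairs $(f,b)$. It generates the power set of $a$.

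    For fullness, let $a$ and $b$ be names at stage $n$. By fullness and strong collection, there is a set $Z$ of pairs $(f,R)$, with $R$ a total relation from $a_f$ to $b_f$, such that every total relation from $a_f$ to $b_f$ includes some $R$ with $(f,R) \in Z$. Keep only those $R$ that relate only pairs with equal first coordinates. Let $R^*$ be the name generated by the pairs $(h,\op(x,y))$ such that $(h,x) \mathrel{R} (h,y)$. It is forced to be a total relation from $a \cdot f$ to $b \cdot f$. If $c$ is any name that is forced to be such a relation, then $\{ ((h,x),(h,y)) \mid \op(x,y) \in c(h) \}$ includes one of the relations $R$ that we kept, and $R^* \subseteq c$ is forced. So the pairs $(f,R^*)$ generate a witness for fullness.

    Finally we show that these principles hold if they are forced. Let $K$ be the class of constant sets, defined from the parameter $g$. By Lemma~\ref{lem:model-constant} and induction on $\phi$,
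    $$
        n \Vdash \phi^K(\check x_1,\dots,\check x_k) \quad\text{if and only if}\quad \phi(x_1,\dots,x_k).
    $$
    We work at stage $1$, where ${!} = \id$. If $c$ is forced to be $\{x \in \check a \mid \phi^K\}$, then $\overline c = \{x \in a \mid \phi\}$. If $\forall x \in a \, \exists y \, \phi$, then $\forall x \in \check a \, \exists y \, (y \in K \wedge \phi^K)$ is forced. The collapse of a name that witnesses strong collection for this formula witnesses strong collection for $\phi$. If $c$ is forced to be the power set of $\check a$, then $\overline c$ contains every subset of $a$. If $c$ witnesses fullness for $\check a$ and $\check b$, and $R$ is a total relation from $a$ to $b$, then some $d \in c(\id)$ is forced to be included in $\check R$. Then $\overline d \in \overline c$ is a total relation included in $R$. In the last two cases, $\Delta_0$-separation from $\overline c$ completes the proof.
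\end{proof}

\begin{corollary}
    \label{cor:consistent}
    If $T$ is contained in a consistent invariant theory, then $T + \Hyp$ is consistent.
\end{corollary}
\begin{proof}
    Otherwise, by Theorem~\ref{thm:H} and soundness, the invariant theory proves $\Vdash \bot$, which is $\bot$.
\end{proof}

\section{Equality and Membership}
\label{sec:membership}

We now leave the model and show that $\Hyp$ makes membership definable. We first describe descending $\in$-sequences in terms of equality. This yields a kind of bisimulation between any two membership relations, and we then prove that this bisimulation is the identity.

Throughout, we work in $\IKP$ with a test class $G$, which may be given by a formula of any complexity. We say that $\phi$ holds \emph{modulo $p$} if $p \vee \phi$. When the goal is a statement modulo $p$, we may discard every case in which $p$ holds.

\subsection{Paths}
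\label{sec:paths}

\begin{definition}
    Let $n \in \omega$. An \emph{$n$-path from $x$} is a sequence $a = (a_0,\dots,a_n)$ such that $a_0 = x$ and $a_{i+1} \in a_i$ for all $i < n$. Its \emph{end} is $a_n$. The path is \emph{$p$-thin} if $p \vee c = a_{i+1}$ holds for all $i < n$ and $c \in a_i$.
\end{definition}

We write $a \cat c$ for the extension of a sequence $a$ by $c$, and $a^-$ for the result of removing its last entry. For any sequence $a = (a_0,\dots,a_n)$ and any $q$, define the sequence $a[q]$ by
$$
    a[q]_n = a_n, \qquad a[q]_i = a_i|q \,\cup\, \{ a[q]_{i+1} \} \quad (i < n).
$$

\begin{lemma}
    \label{lem:thin}
    \leavevmode
    \begin{enumerate}
        \item The sequence $a[q]$ is a $q$-thin path. If $q$ holds and $a$ is a path, then $a[q] = a$.
        \item If $a$ and $b$ are $n$-paths from the same set and $a$ is $p$-thin, then $p \vee a = b$.
    \end{enumerate}
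\end{lemma}
\begin{proof}
    The first claim of (i) is immediate, and the second follows by downward induction on $i$. For (ii), prove $p \vee \forall j \leq i \, (a_j = b_j)$ by induction on $i$.
\end{proof}

Let $I_n(x)$ say that there is an $n$-path from $x$, and let $\Th_n(x,p)$ say that there is a $p$-thin one. The formula $I_n(x)$ is $\Delta_0$, as the entries of a path lie in the transitive closure of $\{x\}$. From $I_n$ and equality we define
$$
    M_n(x,y,s) \;\equiv\; \forall t \, \exists z \, \big( I_n(z) \wedge (t \to z = x) \wedge ((t \to s) \to z = y) \big).
$$
This formula detects whether two thin paths agree, although it mentions only their starting points.

\begin{lemma}
    \label{lem:meet}
    Let $a$ and $b$ be $n$-paths from $x$ and $y$, respectively.
    \begin{enumerate}
        \item If $s \to a = b$, then $M_n(x,y,s)$.
        \item If $p \in G$, both paths are $p$-thin and $M_n(x,y,s)$, then $p \vee (s \to a = b)$.
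    \end{enumerate}
\end{lemma}
\begin{proof}
    (i) Given $t$, let $d_i = a_i|t \cup b_i|(t \to s)$. If both $t$ and $t \to s$ hold, then $a = b$. Hence $t$ implies $d = a$, and $t \to s$ implies $d = b$. By Lemma~\ref{lem:thin}(i), the starting point $z$ of the path $d[\top]$ is as required.

    (ii) Given $t$, take $z$ as in $M_n(x,y,s)$ and an $n$-path $d$ from $z$. By Lemma~\ref{lem:thin}(ii), we have $t \to p \vee d = a$ and $(t \to s) \to p \vee d = b$. Apply (D) with the equations $d = a$, $d = b$ and $a = b$ as $t_1$, $t_2$ and $r$.
\end{proof}

The next two lemmas define $I_{n+1}$ and $\Th_{n+1}$ from $I_n$, $\Th_n$, $G$ and equality. The idea of the first is that a set is inhabited if and only if every truth value can be realised as the equation between this set and another one.

\begin{lemma}
    \label{lem:I}
    $I_{n+1}(x)$ holds if and only if for every $q \in G$ there is $y$ such that $\Th_n(y,q)$, $q \to y = x$, and
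    \begin{equation}
        \label{eq:I}
        \forall s \, \exists z \, \big( \Th_n(z,q) \wedge M_n(y,z,s) \wedge (y = z \to q \vee s) \big).
    \end{equation}
\end{lemma}
\begin{proof}
    Suppose that $a$ is an $n$-path from $x$ such that $a_n$ is inhabited. Given $q$, let $y$ be the starting point of $a[q]$. Then $\Th_n(y,q)$ and $q \to y = x$. Given $s$, let $b$ be obtained from $a$ by replacing $a_n$ with $a_n|s$, and let $z$ be the starting point of $b[q]$. As $s \to a[q] = b[q]$, Lemma~\ref{lem:meet}(i) gives $M_n(y,z,s)$. If $y = z$, then $a[q] = b[q]$ modulo $q$. This equation implies $a_n = a_n|s$, and hence $s$.

    Conversely, by (U) it suffices to prove $q \vee (q \to I_{n+1}(x))$ for every $q \in G$. Take $y$ as in the statement and a $q$-thin $n$-path $a$ from $y$. It is enough to prove
    $$
        r \;\equiv\; q \vee \exists c \, (c \in a_n).
    $$
    By (U) again, it is enough to prove $s \equiv p \vee (p \to r)$ for every $p \in G$. Note that $q \to r$ and $r \to s$. Moreover, $s \to r$ implies $r$, since it implies $p \to r$ and therefore $s$.

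    Take $z$ for this $s$ from (\ref{eq:I}), and a $q$-thin $n$-path $b$ from $z$. Since $q$ implies $s$, Lemma~\ref{lem:meet}(ii) allows us to assume that $s \to a = b$. We prove $a_i = b_i$ by downward induction on $i$. If $c \in a_n$, then $r$, hence $s$, and so $c \in b_n$. If $c \in b_n$, then $s$ implies $c \in a_n$ and thus $r$. It follows that $r$ holds, hence $s$, and so $c \in a_n$. Now let $i < n$ and $c \in a_i$. Either $q$ holds, in which case $a = b$, or $c = a_{i+1} = b_{i+1}$. In both cases $c \in b_i$. The other inclusion is symmetric.

    Thus $y = z$, and (\ref{eq:I}) gives $q \vee s$, hence $s$.
\end{proof}

\begin{lemma}
    \label{lem:Th}
    $\Th_{n+1}(x,p)$ holds if and only if $\Th_n(x,p)$ and $I_{n+1}(x)$ hold and, for all $q \in G$ and all $y,z$ such that $I_{n+1}(y)$, $I_{n+1}(z)$ and $q \to (y = x \wedge z = x)$,
    \begin{equation}
        \label{eq:Th}
        \exists s \, \big( (q \to p \vee s) \wedge M_{n+1}(y,z,s) \big).
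    \end{equation}
\end{lemma}
\begin{proof}
    Assume $\Th_{n+1}(x,p)$. The first two conditions are clear. Given $q,y,z$, take $(n+1)$-paths $a$ and $b$ from $y$ and $z$, and let $s$ be the equation $a = b$. Then $M_{n+1}(y,z,s)$ by Lemma~\ref{lem:meet}(i). If $q$ holds, then $a$ and $b$ are paths from $x$, so $p \vee s$ by Lemma~\ref{lem:thin}(ii).

    For the converse, we first show that any two $(n+1)$-paths $a$ and $b$ from $x$ are equal modulo $p$. Given $q \in G$, let $y$ and $z$ be the starting points of $a[q]$ and $b[q]$, and take $s$ from (\ref{eq:Th}). By Lemma~\ref{lem:meet}(ii), we have $q \vee (s \to a[q] = b[q])$. Since $q$ implies $p \vee s$, $a[q] = a$ and $b[q] = b$, we obtain $q \vee (q \to p \vee a = b)$. Now (U) gives $p \vee a = b$.

    Let $a$ be an $(n+1)$-path from $x$. By $\Th_n(x,p)$ and Lemma~\ref{lem:thin}(ii), the path $a^-$ is $p$-thin. If $c \in a_n$, then $a^- \cat c$ is a path from $x$, so $p \vee c = a_{n+1}$. Hence $a$ is $p$-thin.
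\end{proof}

\subsection{Linking Two Membership Relations}

When they are stated for the classes $G_g$, Lemmas~\ref{lem:thin}--\ref{lem:Th} are four sentences, in which $g$ and $n$ are quantified variables. Fix a finite set $B$ of axioms of $\IKP$ that proves these sentences and the following elementary facts: extensionality; every formula $c \in x$ is equivalent to an equation; every set belongs to a transitive set; $\omega$ exists; one-element sequences exist, and finite sequences can be extended and shortened in the usual way; the set $\rho(c) = \bigcup \{ v \mid \langle c,v \rangle \in \rho \}$ exists for all $\rho$ and $c$, and is the value at $c$ if $\rho$ is a function defined at $c$.

\begin{definition}
    Let $E$ be a binary relation symbol, and let $\theta^E$ be the result of replacing $\in$ by $E$ in $\theta$. The sentence $\Mem$ is $(\bigwedge B \wedge \Hyp)^E$.
\end{definition}

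Over $\IKP$, the statement that $\in$ satisfies $\Mem$ is equivalent to $\Hyp$. Note that we do \emph{not} assume $\Hyp$ in what follows. Instead, let $x \in' y$ be any formula of set theory, possibly with parameters, and assume that $\in'$ satisfies $\Mem$. Notions that are defined with $\in'$ in place of $\in$ are marked with a prime or called \emph{primed}. We use nothing about $\in'$ beyond $B$ and $\Hyp$. In particular, we have no induction on $\in'$.

Take a witness $g$ for the primed hypothesis $\Hyp$, and let $G$ be the primed class $G'_g$. Since the definition of a test class mentions only equality, $G$ is also a test class in the unprimed sense. So the results of Section~\ref{sec:paths} hold for both membership relations, \emph{with the same truth values and the same class $G$}.

For a natural number $n$ and a primed natural number $m$, write $n \approx m$ if
$$
    \forall x \, \forall p \, \big( (I_n(x) \leftrightarrow I'_m(x)) \wedge (\Th_n(x,p) \leftrightarrow \Th'_m(x,p)) \big).
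$$
In this case $M_n$ and $M'_m$ coincide as well.

\begin{lemma}
    \label{lem:numbers}
    The two zeros are related by $\approx$. If $n \approx m$, then $n+1$ is related by $\approx$ to the primed successor of $m$.
\end{lemma}
\begin{proof}
    The formulas $I_0$ and $\Th_0$ and their primed versions are always true. For the successors, apply Lemma~\ref{lem:I} to both relations, and then Lemma~\ref{lem:Th}.
\end{proof}

\begin{definition}
    Let $p \in G$ and $n \approx m$. A \emph{$p$-link of length $(n,m)$} consists of a $p$-thin $n$-path $a$ and a primed $p$-thin $m$-path $a'$ with the same starting point. We write $x \sim_p x'$ if there is a $p$-link $(a,a')$ such that $x$ is the end of $a$ and $x'$ is the end of $a'$.
\end{definition}

Paths of length zero show that $x \sim_p x$ for all $x$ and all $p \in G$.

\begin{lemma}
    \label{lem:agree}
    Let $(a,a')$ and $(b,b')$ be $p$-links of the same length. For every $s$,
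    $$
        p \vee (s \to a = b) \quad\text{if and only if}\quad p \vee (s \to a' = b').
    $$
\end{lemma}
\begin{proof}
    Let the length be $(n,m)$. By Lemma~\ref{lem:meet} for both relations, each side is equivalent to $p \vee M_n(a_0,b_0,s)$.
\end{proof}

\begin{lemma}
    \label{lem:extend}
    Let $(a,a')$ be a $p$-link with ends $x$ and $x'$, and let $q \in G$.
    \begin{enumerate}
        \item For every $c$, there is a $q$-link $(b,b')$, one step longer, such that $b = (a \cat c)[q]$ and
        $$
            p \vee q \vee \big(q \wedge c \in x \to (b')^- = a'\big).
        $$
        In particular, modulo $p \vee q$, there is $c'$ such that $c \sim_q c'$ and $q \wedge c \in x \to c' \in' x'$.
        \item The same holds with the roles of the two membership relations exchanged.
    \end{enumerate}
\end{lemma}
\begin{proof}
    The path $b$ is $q$-thin. By Lemma~\ref{lem:numbers}, there is a primed $q$-thin path $b'$, one step longer than $a'$, with the same starting point as $b$. Let $s$ be $q \wedge c \in x$. If $s$ holds, then $a \cat c$ is a path and $b = a \cat c$, so $b^- = a$. Both $(a,a')$ and $(b^-,(b')^-)$ are $(p \vee q)$-links, and Lemma~\ref{lem:agree} gives the displayed formula. For the last claim, let $c'$ be the end of $b'$. The proof of (ii) is symmetric, as $c' \in' x'$ is a truth value.
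\end{proof}

\subsection{Defining Membership}

\begin{definition}
    A set $y$ is \emph{fixed} if, for all $p \in G$ and all $x$, each of $x \sim_p y$ and $y \sim_p x$ implies $p \vee x = y$.
\end{definition}

Our aim is to prove that all sets are fixed. The next lemma shows that this is enough.

\begin{lemma}
    \label{lem:fixed}
    Let $c$ be fixed.
    \begin{enumerate}
        \item If $x \sim_p x'$, then $p \vee (c \in x \leftrightarrow c \in' x')$.
        \item For all $x$, we have $c \in x \leftrightarrow c \in' x$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    (i) For $q \in G$, the set $c'$ of Lemma~\ref{lem:extend}(i) equals $c$ modulo $q$. Hence $p \vee q \vee (q \to (c \in x \to c \in' x'))$. By (U), we get $p \vee (c \in x \to c \in' x')$. The other implication follows in the same way from Lemma~\ref{lem:extend}(ii).

    (ii) By (i), the equivalence holds modulo every $p \in G$. Apply (U).
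\end{proof}

\begin{lemma}
    \label{lem:step}
    If all partial elements of $y$ are fixed, or all primed partial elements of $y$ are fixed, then $y$ is fixed.
\end{lemma}
\begin{proof}
    Let $p \in G$. Let $F(x)$ be the formula $\forall c \in_G x \, (p \vee c \text{ is fixed})$, and let $F'(x)$ be the same formula with $\in'_G$ in place of $\in_G$. We claim that
    \begin{equation}
        \label{eq:F}
        x \sim_p x' \to (F(x) \leftrightarrow F'(x')).
    \end{equation}
    Assume $F'(x')$, and let $s \in G$ and $s \to c \in x$. For $q \in G$, argue modulo $p \vee q$. Lemma~\ref{lem:extend}(i) gives $c'$ with $c \sim_q c'$ and $q \wedge s \to c' \in' x'$. Then $c' \in'_G x'$, so $c'$ is fixed, and so $c = c'$. We have shown that
    $$
        \forall q \in G \, \big( p \vee q \vee (q \to (s \to c \in' x')) \big).
    $$
    By (U), we have $p \vee (s \to c \in' x')$. Hence, modulo $p$, the set $c$ is a primed partial element of $x'$ and is therefore fixed. This proves $F(x)$. The converse is symmetric.

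    Now suppose that $x \sim_p y$ or $y \sim_p x$. By assumption, $F(y)$ or $F'(y)$ holds. Since also $x \sim_p x$ and $y \sim_p y$, it follows from (\ref{eq:F}) that $F'(x)$ and $F'(y)$ hold. So every primed partial element $c$ of $x$ or of $y$ is fixed modulo $p$. By both parts of Lemma~\ref{lem:fixed}, every such $c$ satisfies $p \vee (c \in' x \leftrightarrow c \in' y)$. Two applications of the primed condition (C), together with primed extensionality, give $p \vee x = y$.
\end{proof}

We cannot yet conclude by set induction, because Lemma~\ref{lem:step} requires the induction hypothesis for partial elements. For flabby sets this makes no difference. Condition (R) supplies many primed flabby sets, and we now show that these are flabby in the unprimed sense too.

\begin{lemma}
    \label{lem:flabby}
    There is a transitive class $N$ of flabby sets that contains every primed constant set.
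\end{lemma}
\begin{proof}
    Let $x \in N$ if for every $q \in G$, modulo $q$, there are $x'$ and a primed constant set $\alpha$ such that $x \sim_q x'$ and $q \to x' = \alpha$. If $x$ is a primed constant set, we can take $x' = \alpha = x$.

    For transitivity, let $c \in x \in N$ and $q \in G$, and argue modulo $q$. Take $x'$ and $\alpha$ as above. Lemma~\ref{lem:extend}(i) gives $c'$ with $c \sim_q c'$ and $q \to c' \in' \alpha$. As $\alpha$ is primed flabby, there is $\beta \in' \alpha$ with $q \to c' = \beta$. The set $\beta$ is primed constant, so $c \in N$.

    For flabbiness, let $x \in N$, $p \in G$ and $p \to c \in x$. We have to prove
    $$
        r \;\equiv\; \exists y \in x \, (p \to c = y).
    $$
    This is a $\Delta_0$-formula, so by (U) it suffices to prove $q \to r$ modulo $q$ for every $q \in G$. Arguing modulo $q$, take a $q$-link $(a,a')$ with ends $x$ and $x'$, and a primed constant set $\alpha$ with $q \to x' = \alpha$. Apply Lemma~\ref{lem:extend}(i) to $c$. We obtain a $q$-link $(b,b')$ with ends $c$ and $c'$ such that
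    $$
        p \wedge q \to (b')^- = a'.
    $$
    In particular, $p \wedge q \to c' \in' \alpha$. So there is $\beta \in' \alpha$ with $p \wedge q \to c' = \beta$. Now apply Lemma~\ref{lem:extend}(ii) to $(a,a')$ and $\beta$. Since $q \to \beta \in' x'$, we obtain a $q$-link $(d,d')$ of the same length as $(b,b')$ such that
    $$
        q \to d^- = a \qquad\text{and}\qquad q \to d' = a' \cat \beta,
    $$
    where the extension on the right is the primed one. Let $y$ be the end of $d$. Then $q \to y \in x$. Moreover, $p \wedge q \to b' = d'$. By Lemma~\ref{lem:agree}, it follows that $p \wedge q \to b = d$, and hence $p \wedge q \to c = y$. So, if $q$ holds, then $y$ witnesses $r$.
\end{proof}

\begin{lemma}
    \label{lem:constant}
    Every primed constant set is fixed.
\end{lemma}
\begin{proof}
    By Lemmas~\ref{lem:step} and~\ref{lem:flabby}, it suffices to show that all partial elements of every $x \in N$ are fixed. We use set induction on $x$. Let $p \in G$ and $p \to c \in x$. As $x$ is flabby, there is $y \in x$ with $p \to c = y$. Then $y \in N$, so all partial elements of $y$ are fixed by the induction hypothesis. Since $G$ is closed under $\wedge$, every partial element of $c$ is a partial element of $y$. So $c$ is fixed by Lemma~\ref{lem:step}.
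\end{proof}

We can now prove our main theorem.

\begin{theorem}
    \label{thm:main}
    For every formula $x \in' y$ of set theory, possibly with parameters, $\IKP$ proves: if $\in'$ satisfies $\Mem$, then $\forall x \, \forall y \, (x \in' y \leftrightarrow x \in y)$.
\end{theorem}
\begin{proof}
    By Lemma~\ref{lem:fixed}(ii), it is enough to show that every set $y_0$ is fixed. Take a primed transitive set $A$ with $y_0 \in' A$, and a primed function $\rho$ on $A$ as in (R). Recall that the primed value $\rho(c)$ is defined for every $c$. We prove the following statement by set induction on $\alpha$, with respect to the unprimed relation $\in$:
    \begin{quote}
        If $\alpha$ is primed constant, $p \in G$ and $p \to (y \in' A \wedge \rho(y) = \alpha)$, then $y$ is fixed.
    \end{quote}
    Let $c \in'_G y$, say $s \to c \in' y$ with $s \in G$. Then $p \wedge s$ implies $c \in' A$ and $\rho(c) \in' \alpha$. As $\alpha$ is primed flabby, there is $\beta \in' \alpha$ such that $p \wedge s \to \rho(c) = \beta$. The set $\beta$ is primed constant, so it is fixed by Lemma~\ref{lem:constant}. Hence $\beta \in \alpha$ by Lemma~\ref{lem:fixed}(ii). The induction hypothesis for $\beta$ shows that $c$ is fixed. Thus $y$ is fixed by Lemma~\ref{lem:step}.

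    Finally, take $y = y_0$, $\alpha = \rho(y_0)$ and $p = \top$.
\end{proof}

\begin{corollary}
    \label{cor:rigid}
    For every formula $\phi(x,y)$, possibly with parameters, $\IKP + \Hyp$ proves: if $\phi$ defines a permutation of the universe, then this permutation is the identity.
\end{corollary}
\begin{proof}
    Let $\pi$ be the permutation, and let $x \in' y$ be $\pi(x) \in \pi(y)$. This relation is isomorphic to $\in$, so it satisfies $\Mem$. By Theorem~\ref{thm:main}, $\pi$ is an automorphism of $\in$. By set induction, it is the identity.
\end{proof}

\begin{remark}
    \label{rem:decidable}
    An anti-classical hypothesis cannot be avoided. If equality is decidable, we can exchange $\emptyset$ and $\{\emptyset\}$. This gives a second relation that satisfies the same sentences as $\in$.
\end{remark}

\section{The Logical Structure of Set Theories with Equality}
\label{sec:logics}

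\subsection{Logics with Equality}

We use the definition of Iemhoff and Passmann \cite[Section 4.1]{IP2021}.

\begin{definition}
    A \emph{translation} $\sigma$ assigns to each $n$-ary relation symbol a formula of set theory in $n$ variables. It is extended to all formulas of first-order logic with equality by leaving equality, the connectives and the quantifiers unchanged. The logic $\QLe(T)$ consists of the formulas $\phi$ such that $T \vdash \phi^\sigma$ for all translations $\sigma$.
\end{definition}

The logic $\QL(T)$ is the equality-free part of $\QLe(T)$. In arithmetic, Plisko used Tennenbaum's theorem and Church's Thesis to show that a logical formula can determine its own interpretation up to isomorphism. Building on his method, Visser \cite{Visser2006} proved that the predicate logic of Heyting Arithmetic with Church's Thesis is $\Pi^0_2$-complete. We follow the same overall strategy, with Theorem~\ref{thm:main} in the place of Tennenbaum's theorem. The difference is that our anti-classical hypothesis is part of the logical formula $\Mem$, so that it need not be added to the theory.

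\subsection{Recovering a Theory from Its Logic}

For a sentence $\theta$ of set theory, let $\theta^\sharp$ be the logical sentence $\Mem \to \theta^E$.

\begin{theorem}
    \label{thm:translation}
    Let $T \supseteq \IKP$ be a set theory. Then $\theta^\sharp \in \QLe(T)$ if and only if $T + \Hyp \vdash \theta$.
\end{theorem}
\begin{proof}
    From left to right, translate $E$ as $\in$. For the converse, let $\sigma$ be a translation, work in $T$ and assume $\Mem^\sigma$. By Theorem~\ref{thm:main}, $E^\sigma$ coincides with $\in$. Hence $\Hyp$ holds, and so does $\theta$. For the same reason, $\theta$ is equivalent to $(\theta^E)^\sigma$.
\end{proof}

In particular, every sentence $\theta$ is equivalent over $\IKP + \Hyp$ to a scheme of pure logic, namely the set of all instances of $\theta^\sharp$. For invariant theories, the hypothesis $\Hyp$ can be removed.

\begin{theorem}
    \label{thm:reconstruction}
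    Every invariant theory $T$ is axiomatised by
    $$
        \IKP + \{ {\Vdash \theta} \mid \theta^\sharp \in \QLe(T) \}.
    $$
    Consequently, if $T$ and $T'$ are invariant, then $\QLe(T) \subseteq \QLe(T')$ if and only if $T \subseteq T'$.
\end{theorem}
\begin{proof}
    If $\theta^\sharp \in \QLe(T)$, then $T + \Hyp \vdash \theta$. By invariance, Theorem~\ref{thm:H} and soundness, $T$ proves $\Vdash \theta$. So the displayed theory is contained in $T$. Conversely, $\theta^\sharp \in \QLe(T)$ for every $\theta \in T$. Hence the displayed theory contains $\Vdash \theta$ for every $\theta \in T$, and by invariance it contains $T$. This gives the implication from left to right in the second claim. The other implication holds by the definition of $\QLe$.
\end{proof}

By Proposition~\ref{prop:invariant}, even adding a single unprovable arithmetical sentence to $\IKP$, $\CZF$ or $\IZF$ changes its logic with equality.

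\begin{corollary}
    $\QLe(\IKP) \subsetneq \QLe(\CZF) \subsetneq \QLe(\CZF + \Pow)$, although the equality-free part of each of these logics is $\IQC$.
\end{corollary}
\begin{proof}
    The three theories are invariant. They are distinct because $\IKP$ does not prove the exponentiation axiom \cite[Section 3.3.2]{IP2021} and $\CZF$ does not prove $\Pow$ \cite{Rathjen2012}. The last claim is Passmann's theorem \cite{Passmann2024} that $\QL(T) = \IQC$ for all $T \subseteq \CZF + \Pow$.
\end{proof}

\subsection{The Complexity of the Logics}

If $T$ is recursively enumerable, then $\QLe(T)$ is a $\Pi^0_2$-set, because its definition says that for every translation there is a proof. To show that the first quantifier cannot be removed, we use that a definable truth predicate can be correct up to any given bound, but not for all formulas.

Fix a standard G\"odel numbering of the formulas of set theory in which proper subformulas have smaller numbers. An \emph{assignment} is a function $a$ with domain $\omega$. Let $S$ be a binary relation symbol. The formula $\Sat(S,k)$ says that the following conditions hold for all assignments $a$, whenever the G\"odel number on the left is at most $k$:
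\begin{align*}
    S(\godel{v_i \in v_j},a) &\leftrightarrow a(i) \in a(j), &
    S(\godel{\phi \circ \psi},a) &\leftrightarrow \big(S(\godel{\phi},a) \circ S(\godel{\psi},a)\big), \\
    S(\godel{v_i = v_j},a) &\leftrightarrow a(i) = a(j), &
    S(\godel{Q v_i \, \phi},a) &\leftrightarrow Q x \, S(\godel{\phi},a_{i \mapsto x}), \\
    S(\godel{\bot},a) &\leftrightarrow \bot.
\end{align*}
Here $\circ$ is one of $\wedge,\vee,\to$, the quantifier $Q$ is $\forall$ or $\exists$, and $a_{i \mapsto x}$ is $a$ with its value at $i$ changed to $x$.

\begin{lemma}
    \label{lem:tarski}
    \leavevmode
    \begin{enumerate}
        \item For every number $k$ there is a formula $S_k$ of set theory such that $\IKP \vdash \Sat(S_k,k)$.
        \item For every formula $S$ of set theory in two variables there is a number $l$ such that $\IKP \vdash \forall k \in \omega \, (\Sat(S,k) \to k < l)$.
    \end{enumerate}
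\end{lemma}
\begin{proof}
    Let $\phi\langle a \rangle$ be the result of replacing each free variable $v_i$ of $\phi$ by $a(i)$. For (i), let $S_k(e,a)$ be the disjunction of the finitely many formulas $e = \godel{\phi} \wedge \phi\langle a \rangle$ with $\godel{\phi} \leq k$.

    Part (ii) is Tarski's argument. Let $a_0$ be the assignment with constant value $0$. By the diagonal lemma, there is a sentence $\lambda$ such that $\IKP \vdash \lambda \leftrightarrow \neg S(\godel{\lambda},a_0)$. Let $l = \godel{\lambda}$. By induction on the subformulas $\phi$ of $\lambda$, the assumptions $\Sat(S,k)$ and $l \leq k$ provably imply $S(\godel{\phi},a) \leftrightarrow \phi\langle a \rangle$ for all $a$. So they imply $\lambda \leftrightarrow \neg\lambda$, which is intuitionistically contradictory. As the order on $\omega$ is decidable, the claim follows.
\end{proof}

\begin{theorem}
    \label{thm:hard}
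    Let $T \supseteq \IKP$ be a recursively enumerable theory such that $T + \Hyp$ is consistent. Then every set $J$ with $\QLe(\IKP) \subseteq J \subseteq \QLe(T)$ is $\Pi^0_2$-hard. In particular, $\QLe(T)$ is $\Pi^0_2$-complete.
\end{theorem}
\begin{proof}
    Let $P = \{ e \mid \forall k \, \exists m \, R(e,k,m) \}$ be a $\Pi^0_2$-complete set, where $R$ is primitive recursive. Let $\mathrm{Prf}$ be a primitive recursive proof predicate for $T + \Hyp$. Following Shepherdson \cite{Shepherdson1961}, take a formula $\delta$ such that, for all numbers $e$ and $k$,
    $$
        \IKP \vdash \delta(e,k) \leftrightarrow \exists m \in \omega \, \big( R(e,k,m) \wedge \forall j \leq m \, \neg \mathrm{Prf}(j,\godel{\delta(e,k)}) \big).
    $$
    If $j$ is a proof of $\delta(e,k)$ in $T + \Hyp$, then $R(e,k,m)$ holds for some $m < j$. Otherwise $\IKP$ would refute $\delta(e,k)$, and $T + \Hyp$ would be inconsistent. It follows that, if $m$ is least such that $R(e,k,m)$, then there is no such proof $j \leq m$. Therefore:
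    \begin{itemize}
        \item[(a)] if $T + \Hyp \vdash \delta(e,k)$, then $\exists m \, R(e,k,m)$;
        \item[(b)] if $\exists m \, R(e,k,m)$, then $\IKP \vdash \delta(e,k)$.
    \end{itemize}
    Consider the following logical sentence, whose relation symbols are $E$ and $S$:
    $$
        \phi_e \;\equiv\; \Mem \to \big( \forall k \in \omega \, (\Sat(S,k) \to \delta(e,k)) \big)^E.
    $$

    Suppose that $e \in P$, and let $\sigma$ be a translation. Take $l$ for the formula $S^\sigma$ from Lemma~\ref{lem:tarski}(ii). By (b), $\IKP$ proves $\delta(e,k)$ for each of the finitely many $k < l$. So it proves $\forall k \in \omega \, (\Sat(S^\sigma,k) \to \delta(e,k))$. By Theorem~\ref{thm:main}, $\IKP$ also proves that $\Mem^\sigma$ makes $E^\sigma$ coincide with $\in$. Hence $\IKP \vdash \phi_e^\sigma$. This shows that $\phi_e \in \QLe(\IKP) \subseteq J$.

    Conversely, suppose that $\phi_e \in J \subseteq \QLe(T)$. Given $k$, translate $E$ as $\in$ and $S$ as $S_k$. By Lemma~\ref{lem:tarski}(i), $T + \Hyp \vdash \delta(e,k)$. As $k$ was arbitrary, (a) gives $e \in P$.

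    So $e \mapsto \phi_e$ is a recursive reduction of $P$ to $J$.
\end{proof}

\begin{corollary}
    \label{cor:complete}
    The logics $\QLe(\IKP)$ and $\QLe(\CZF)$ are $\Pi^0_2$-complete. If $\ZF$ is consistent, then so is $\QLe(T)$ for every recursively enumerable theory $T$ with $\IKP \subseteq T \subseteq \IZF + \MP$, and no recursively axiomatisable logic lies between $\QLe(\IKP)$ and $\QLe(\IZF + \MP)$.
\end{corollary}
\begin{proof}
    The theories $\CZF$ and $\IZF + \MP$ are invariant. The first is consistent, and the second is contained in $\ZF$. Apply Corollary~\ref{cor:consistent} and Theorem~\ref{thm:hard}.
\end{proof}

\section{Conclusions and Open Questions}

Without equality, $\IKP$ and $\CZF$ have the same logic, and it is the logic on which they are based. With equality, their logics cannot be axiomatised, and each of them determines its theory. So no repair of $\IQC^=$ by a recursive list of laws can yield a De Jongh Theorem with equality for these theories.

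Our arguments apply to the theories that are consistent with $\Hyp$. This excludes theories such as $\IKP + \AC$, which is covered by the results of \cite{IP2021} and in which equality is decidable. By Remark~\ref{rem:decidable}, a different method is needed there.

\begin{question}
    Is $\QLe(\IKP + \AC)$ axiomatised over $\IQC^=$ by the decidability of equality and the sentences stating that there are at least $n$ objects?
\end{question}

The hypothesis $\Hyp$ was designed for one presheaf model. It would be interesting to know whether the traditional anti-classical principles have the same effect.

\begin{question}
    Is membership implicitly definable from equality in $\CZF$ with Church's Thesis, or with the Uniformity Principle?
\end{question}

Finally, the proof of Theorem~\ref{thm:hard} uses two binary relation symbols, whereas the part of $\QLe(\IKP)$ without relation symbols is recursively enumerable.

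\begin{question}
    Is the monadic fragment of $\QLe(\IKP)$ recursively enumerable?
\end{question}

\end{document}
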